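\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A Short Proof of the Degrees of Freedom of the Two-user
Rank-deficient Interference Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Chae, Suh, and
Chung on the total degrees of freedom (DoF) of the two-user rank-deficient
interference channel with feedback. Input directions are switched on greedily
for as long as both receivers can resolve them. Once this process stops, each
remaining direction is invisible to one of the receivers after zero-forcing,
and a swap of symbols between two time slots fills the dimensions that are
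left. The number of greedy steps cancels from the symbol count, so there is no
stream allocation to optimize and no Fourier--Motzkin elimination. The scheme
and the matching upper bound hold for arbitrary channel matrices. Genericity
is needed only to evaluate four ranks.
\end{abstract}

\section{Introduction}
Feedback can enlarge the capacity of the two-user Gaussian interference
channel by an unbounded amount, as Suh and Tse~\cite{Suh11} showed. For
generic full-rank MIMO channels, this gain does not reach the total degrees of
freedom (DoF)~\cite{Huang09,Vaze11}. Chae, Suh, and Chung~\cite{Chae13} found
that the situation changes when the channel matrices are rank-deficient. Their
main theorem gives the total DoF of the two-user channel for all antenna
numbers and all ranks, and the value can exceed the non-feedback DoF obtained
in~\cite{Krishnamurthy12}.

We know of two routes to this theorem. The proof in~\cite{Chae13} uses three
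families of beamforming vectors at each transmitter. It imposes ten conditions
on the six family sizes, appeals to genericity for linear independence, and
maximizes the symbol count by a Fourier--Motzkin elimination whose steps are
not displayed. The second route goes through the general inner bound
of~\cite[Lemma~1]{Suh11}, which rests on block Markov encoding, message
splitting, and backward decoding. This route is pointed out in~\cite{Chae13}.
Ashraphijuo, Aggarwal, and Wang~\cite{Ashraphijuo12} used the same inner bound
to find the feedback capacity region of every two-user MIMO interference
channel to within a constant gap, and the DoF can be extracted from their
log-determinant bounds.

In this work, we prove the theorem using only linear algebra and textbook
facts about entropy and point-to-point coding~\cite{Cover06}. The new step is
to choose a \emph{maximal} set of input directions that both receivers can
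resolve. Maximality alone forces the rest of the channel to split into two
links that do not interfere, one to each receiver. Every maximal set gives the
optimal DoF, so nothing has to be optimized. The other ingredients are known.
The division into private and common signals is due to Han and
Kobayashi~\cite{Han81}. Swapping symbols in a second slot and forwarding noisy
feedback come from the two-stage schemes of~\cite{Suh11} for the symmetric
single-antenna channel, and~\cite{Chae13} also uses a swap. Our converse uses
the genie of~\cite{Suh11}, as does~\cite{Chae13}; we evaluate the resulting
bound by one subtraction in place of covariance determinants. The bounds for
three or more users in~\cite{Chae13} are separate results and are not treated
here.

Section~II sets up the model, and Section~III states the theorem together with
a version for arbitrary matrices. Sections~IV and~V contain the proofs, and
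Section~VII concludes.

\textbf{Notations}: Bold capitals are matrices and bold lowercase letters are
vectors. The column space of $\mathbf{A}$ is $\spn(\mathbf{A})$, and
$\mathbf{y}^n=(\mathbf{y}(1),\ldots,\mathbf{y}(n))$. The indices $i$ and $j$
always satisfy $\{i,j\}=\{1,2\}$. Vectors are \emph{independent modulo} a
subspace if no nontrivial linear combination of them lies in that subspace.
Empty sets, vectors, and matrices are allowed. Constants in $O(\cdot)$ depend
only on the channel matrices.

\section{System Model}
Transmitter $i$ has $M_i$ antennas and receiver $i$ has $N_i$ antennas. In
time slot $t$, receiver $i$ observes
\begin{equation*}
\mathbf{y}_i(t)=\mathbf{H}_{i,i}\mathbf{x}_i(t)
+\mathbf{H}_{i,j}\mathbf{x}_j(t)+\mathbf{z}_i(t).
\end{equation*}
The complex channel matrices are constant and known everywhere. The noise
vectors $\mathbf{z}_i(t)\sim\mathcal{CN}(\mathbf{0},\mathbf{I}_{N_i})$ are
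independent across receivers and slots, and independent of the messages.

The messages $W_1$ and $W_2$ are independent and uniform, with rates $R_1$ and
$R_2$. The input $\mathbf{x}_i(t)$ is a function of
$(W_i,\mathbf{y}_i^{t-1})$ and obeys $E\|\mathbf{x}_i(t)\|^2\le P$. Receiver
$i$ must recover $W_i$ from $\mathbf{y}_i^n$ with error probability tending to
zero as $n\to\infty$. If $C_{\mathrm{sum}}(P)$ is the supremum of the
achievable values of $R_1+R_2$, the total DoF is
$\Gamma_{fb}=\lim_{P\to\infty}C_{\mathrm{sum}}(P)/\log P$.

In the \emph{rank-deficient model} of~\cite{Chae13}, the link from transmitter
$l$ to receiver $k$ is a sum of $D_{k,l}\le\min\{M_l,N_k\}$ rank-one paths.
Collecting the path vectors as columns, we have
\begin{equation}\label{eq:model}
\mathbf{H}_{k,l}=\boldsymbol{\Phi}_{k,l}\boldsymbol{\Psi}_{k,l}^T,
\qquad k,l\in\{1,2\},
\end{equation}
where $\boldsymbol{\Phi}_{k,l}$ is $N_k\times D_{k,l}$,
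$\boldsymbol{\Psi}_{k,l}$ is $M_l\times D_{k,l}$, and all their entries are
drawn independently from a continuous distribution.

\section{Main Results}
Our aim is the following theorem.

\begin{theorem}[Chae, Suh, and Chung {\cite[Theorem~1]{Chae13}}]
\label{thm:generic}
In the rank-deficient model, with probability one,
\begin{align*}
\Gamma_{fb}=\min\{&M_1+N_2-D_{2,1},\ M_2+N_1-D_{1,2},\\
&D_{1,1}+D_{2,2}+D_{1,2},\ D_{1,1}+D_{2,2}+D_{2,1},\\
&\min\{M_1,N_1\}+D_{2,2},\ \min\{M_2,N_2\}+D_{1,1}\}.
\end{align*}
\end{theorem}
\begin{IEEEproof}
The proof is given in Section~IV.
\end{IEEEproof}

It is easier to prove a statement about arbitrary matrices. Define
\begin{equation}\label{eq:rp}
r_i=\rank\begin{bmatrix}\mathbf{H}_{i,i}&\mathbf{H}_{i,j}\end{bmatrix},
\qquad
p_i=\dim\mathbf{H}_{i,i}(\ker\mathbf{H}_{j,i})
=\rank\begin{bmatrix}\mathbf{H}_{i,i}\\ \mathbf{H}_{j,i}\end{bmatrix}
-\rank\mathbf{H}_{j,i}.
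\end{equation}
Thus $r_i$ is the dimension of the signal space at receiver $i$, and $p_i$ is
the number of streams that user $i$ can send without being heard by receiver
$j$.

\begin{theorem}[Arbitrary matrices]\label{thm:all}
For any four channel matrices,
\begin{equation*}
\Gamma_{fb}=\min\{r_1+p_2,\ r_2+p_1\},
\end{equation*}
and this value is achieved by a linear scheme over two time slots.
\end{theorem}
\begin{IEEEproof}
The proof is given in Section~V.
\end{IEEEproof}

\begin{remark}
The formula in Theorem~\ref{thm:all} can also be obtained by letting the power
grow in~\cite[Theorem~3]{Ashraphijuo12}. What we add is the elementary proof,
which shows at the same time that two slots suffice for every channel.
\end{remark}

The following example, a complex-valued version of the weak-interference
example in~\cite{Suh11}, shows the swap.

\begin{example}
Let $\mathbf{x}_i=(v_i,u_i)^T$ and, ignoring noise,
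$\mathbf{y}_i=(v_i,\ u_i+v_j)^T$. Then $r_i=2$ and $p_i=1$. Each $u_i$ carries
a fresh symbol in both slots. The pair $(v_1,v_2)$ carries $(a,b)$ in slot~1
and $(b,a)$ in slot~2, which is possible because transmitter $i$ learns $v_j$
by feedback. The first antenna of receiver~1 shows $a$ and then $b$, and that
of receiver~2 shows $b$ and then $a$. Each receiver can now clean its second
antenna. Six symbols are delivered in two slots, for a total of $3$ DoF.
\end{example}

The swap works here because, after discarding its second antenna, each
receiver sees one of $v_1,v_2$ and not the other. The greedy step in Section~V
produces this situation in every channel.

\section{Proof of Theorem 1}
By Theorem~\ref{thm:all}, we only need to evaluate \eqref{eq:rp}. A matrix
with independent, continuously distributed entries has full rank with
probability one. By \eqref{eq:model},
\begin{equation*}
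\begin{bmatrix}\mathbf{H}_{i,i}&\mathbf{H}_{i,j}\end{bmatrix}
=\begin{bmatrix}\boldsymbol{\Phi}_{i,i}&\boldsymbol{\Phi}_{i,j}\end{bmatrix}
\begin{bmatrix}\boldsymbol{\Psi}_{i,i}^T&\mathbf{0}\\
\mathbf{0}&\boldsymbol{\Psi}_{i,j}^T\end{bmatrix}.
\end{equation*}
The second factor has full row rank, so $r_i=\min\{N_i,\ D_{i,i}+D_{i,j}\}$.
By the same argument applied to the transpose, the stacked matrix in
\eqref{eq:rp} has rank $\min\{M_i,\ D_{i,i}+D_{j,i}\}$. Since
$\rank\mathbf{H}_{j,i}=D_{j,i}$, we get $p_i=\min\{M_i-D_{j,i},\ D_{i,i}\}$.
Therefore
\begin{equation*}
r_j+p_i=\min\{M_i+N_j-D_{j,i},\ \ N_j+D_{i,i},\ \ M_i+D_{j,j},\ \
D_{1,1}+D_{2,2}+D_{j,i}\}.
\end{equation*}
The minimum of this expression over $i=1,2$ is the one in
Theorem~\ref{thm:generic}. \hfill$\blacksquare$

\section{Proof of Theorem 2}
After a unitary change of coordinates at transmitter $i$, its input consists
of a \emph{private} part $\mathbf{u}_i$ in $\ker\mathbf{H}_{j,i}$ and a
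\emph{common} part $\mathbf{v}_i$ in the orthogonal complement. Stack the two
common parts into one vector $\mathbf{v}=(\mathbf{v}_1,\mathbf{v}_2)$. The
channel becomes
\begin{equation}\label{eq:channel}
\mathbf{y}_i=\mathbf{A}_i\mathbf{u}_i+\mathbf{G}_i\mathbf{v}+\mathbf{z}_i,
\qquad \rank\mathbf{A}_i=p_i,\qquad
\rank\begin{bmatrix}\mathbf{A}_i&\mathbf{G}_i\end{bmatrix}=r_i.
\end{equation}
The cross link $\mathbf{H}_{i,j}$ is injective on $\mathbf{v}_j$. Applying a
left inverse to $\mathbf{y}_i-\mathbf{H}_{i,i}\mathbf{x}_i$ therefore gives
$\mathbf{v}_j$ plus a linear function of $\mathbf{z}_i$. Since $\mathbf{v}_i$
is part of $\mathbf{x}_i$, there is a fixed matrix $\mathbf{F}_i$ such that
\begin{equation}\label{eq:learn}
\mathbf{v}+\mathbf{F}_i\mathbf{z}_i\quad\text{is a linear function of }
(\mathbf{x}_i,\mathbf{y}_i).
\end{equation}
Both halves of the proof use only \eqref{eq:channel} and \eqref{eq:learn}.

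\subsection{Achievability}
Let $m=\min\{r_1-p_1,\ r_2-p_2\}$, so that the DoF to be achieved is
$p_1+p_2+m$. Let $\mathbf{g}_{i,\ell}$ be the $\ell$th column of
$\mathbf{G}_i$.

\textbf{The greedy step}: Choose a set $T$ of indices, maximal under
inclusion, such that for both $i=1$ and $i=2$ the vectors
$\mathbf{g}_{i,\ell}$, $\ell\in T$, are independent modulo
$\spn(\mathbf{A}_i)$. Put
\begin{equation*}
\mathcal{E}_i=\spn(\mathbf{A}_i)+\spn\{\mathbf{g}_{i,\ell}:\ell\in T\}.
\end{equation*}
Because no index can be added to $T$,
\begin{equation}\label{eq:max}
\text{every index $\ell$ satisfies }\ \mathbf{g}_{1,\ell}\in\mathcal{E}_1
\ \text{ or }\ \mathbf{g}_{2,\ell}\in\mathcal{E}_2 .
\end{equation}
Let $k=m-|T|$. Since $\dim\mathcal{E}_i=p_i+|T|\le r_i$ for both $i$, we have
$0\le k\le r_i-\dim\mathcal{E}_i$. By \eqref{eq:channel}, we can therefore
choose a set $S_i$ of $k$ indices such that the vectors $\mathbf{g}_{i,\ell}$,
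$\ell\in S_i$, are independent modulo $\mathcal{E}_i$. For $\ell\in S_j$ we
have $\mathbf{g}_{j,\ell}\notin\mathcal{E}_j$, so \eqref{eq:max} gives
\begin{equation}\label{eq:invisible}
\mathbf{g}_{i,\ell}\in\mathcal{E}_i\qquad\text{for all }\ell\in S_j.
\end{equation}
In particular, $T$, $S_1$, and $S_2$ are pairwise disjoint.

\textbf{Transmission}: In each of two slots, user $i$ sends $p_i$ fresh
symbols on entries of $\mathbf{u}_i$ that correspond to independent columns of
$\mathbf{A}_i$. The entries of $\mathbf{v}$ carry symbol vectors
$\mathbf{a},\mathbf{b}\in\mathbb{C}^k$ and
$\mathbf{c}(1),\mathbf{c}(2)\in\mathbb{C}^{|T|}$ as follows:
\begin{equation*}
\begin{array}{c|ccc}
 & T & S_1 & S_2\\ \hline
\text{slot 1} & \mathbf{c}(1) & \mathbf{a} & \mathbf{b}\\
\text{slot 2} & \mathbf{c}(2) & \mathbf{b} & \mathbf{a}
\end{array}
\end{equation*}
All other entries are zero. Each symbol belongs to the user who controls the
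entry on which it is first sent. To perform the swap, each transmitter reads
the symbols it needs from $\mathbf{v}(1)+\mathbf{F}_i\mathbf{z}_i(1)$, which
it knows after slot~1 by \eqref{eq:learn}.

\textbf{Decoding}: Suppose first that there is no noise. By
\eqref{eq:channel} and \eqref{eq:invisible},
\begin{equation*}
\mathbf{y}_i(t)\equiv\sum_{\ell\in S_i}\mathbf{g}_{i,\ell}\,[\mathbf{v}(t)]_\ell
\pmod{\mathcal{E}_i}.
\end{equation*}
Hence receiver $i$ can solve for the entries on $S_i$ in each slot. These are
$\mathbf{a}$ in one slot and $\mathbf{b}$ in the other, so it can subtract the
contributions of $S_1$ and $S_2$ from both observations. What remains in slot
$t$ is $\mathbf{c}(t)$ and the $p_i$ private symbols. They arrive on
independent columns by the choice of $T$, and are recovered as well. Thus
every symbol reaches its intended receiver, and the number of symbols is
\begin{equation}\label{eq:count}
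2p_1+2p_2+2|T|+2k=2(p_1+p_2+m).
\end{equation}

Now restore the noise. All operations above are linear and do not depend on
$P$. Each symbol $s$ is therefore received as $s+\zeta$, where $\zeta$ is a
fixed linear combination of the noise samples of the two slots. Repeating the
scheme gives each symbol stream a memoryless additive-noise channel. Restrict
the symbols to the disc $|s|^2\le P/(2M_1+2M_2)$. Every transmitted entry is
zero, a symbol, or a symbol plus noise of variance $O(1)$, so the power
constraint holds for large $P$. With $s$ uniform on the disc, a point-to-point
code for each stream achieves
$I(s;s+\zeta)\ge h(s)-h(\zeta)\ge\log P-O(1)$ per pair of slots. By
\eqref{eq:count},
\begin{equation*}
C_{\mathrm{sum}}(P)\ge(p_1+p_2+m)\log P-O(1).
\end{equation*}

\begin{remark}
Different maximal sets $T$ may have different sizes. This does not matter,
since $|T|+k=m$ in \eqref{eq:count}: whatever the greedy step leaves unused is
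recovered by the swap.
\end{remark}

\subsection{Converse}
By symmetry, it suffices to show that $R_1+R_2\le(r_2+p_1)\log P+O(1)$.
Fano's inequality and the independence of the messages give, with
$\epsilon_n\to0$,
\begin{align}
n(R_1+R_2-\epsilon_n)
&\le I(W_2;\mathbf{y}_2^n)+I(W_1;\mathbf{y}_1^n,\mathbf{y}_2^n\,|\,W_2)
\nonumber\\
&=h(\mathbf{y}_2^n)+h(\mathbf{y}_1^n\,|\,\mathbf{y}_2^n,W_2)
-h(\mathbf{y}_1^n,\mathbf{y}_2^n\,|\,W_1,W_2).\label{eq:fano}
\end{align}
The two messages and the past outputs determine the current inputs. By the
chain rule, the last entropy therefore equals that of the noise,
$n(N_1+N_2)\log(\pi e)$. Next, $(W_2,\mathbf{y}_2^n)$ determines
$\mathbf{x}_2^n$, and hence, by \eqref{eq:learn}, the vector
$\mathbf{v}+\mathbf{F}_2\mathbf{z}_2$ in every slot. We may thus replace
$\mathbf{y}_1$ in the middle term by
\begin{equation*}
\tilde{\mathbf{y}}_1=\mathbf{y}_1-\mathbf{G}_1(\mathbf{v}+\mathbf{F}_2\mathbf{z}_2)
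=\mathbf{A}_1\mathbf{u}_1+(\mathbf{z}_1-\mathbf{G}_1\mathbf{F}_2\mathbf{z}_2).
\end{equation*}
Dropping the conditioning, we obtain
\begin{equation*}
n(R_1+R_2-\epsilon_n)\le h(\mathbf{y}_2^n)+h(\tilde{\mathbf{y}}_1^n).
\end{equation*}

Apart from noise of power $O(1)$, the vector $\mathbf{y}_2$ lies in a fixed
subspace of dimension $r_2$. In an orthonormal basis extending a basis of this
subspace, $r_2$ of its coordinates have power $O(P)$ and the others have power
$O(1)$. A complex scalar of power at most $\sigma^2$ has entropy at most
$\log(\pi e\sigma^2)$. Summing over coordinates and slots gives
$h(\mathbf{y}_2^n)\le n(r_2\log P+O(1))$. The same argument with the subspace
$\spn(\mathbf{A}_1)$ gives $h(\tilde{\mathbf{y}}_1^n)\le n(p_1\log P+O(1))$.
Dividing by $n$ and letting $n\to\infty$ proves the bound, and with it
Theorem~\ref{thm:all}. \hfill$\blacksquare$

\section{Conclusion}
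We have proved the two-user DoF formula of Chae, Suh, and Chung for all
antenna numbers and ranks, as a special case of a rank formula for arbitrary
matrices. Both directions rest on the fact that feedback reveals the common
inputs to both transmitters. Achievability then needs only a maximal set of
resolvable directions and one swap, and the converse needs one subtraction.

The greedy step is specific to two users. With more receivers, maximality only
makes each remaining direction invisible to at least one of them, and the
residual channel need not split. It would be interesting to know whether a
refinement of this step can simplify or improve the three-user scheme
of~\cite{Chae13}.

\end{document}
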